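\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sequences that double up to a bounded error]{Sequences that double up to a bounded error and whose reciprocal sums fill a rational interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Doorn and Kova\v{c} constructed sequences of positive integers with $n_{i+1}/n_i\to2$ whose finite sums of distinct reciprocals include every rational number in $[0,2]$. They also showed that no interval can be filled if $n_{i+1}\ge 2n_i$ for all $i$. We close the gap between these results up to an additive constant: one can have $n_{i+1}\ge 2n_i-C$ for all $i$, with $C$ absolute, and still represent every rational number in $(0,2]$ infinitely often. Our sequences have the form $n_i=\alpha2^i+O(1)$. We prove that the numbers $\alpha$ for which a sequence of this form fills a rational interval make up a comeager set of measure zero.
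\end{abstract}

\maketitle

\section{Introduction}

For a sequence of positive integers $n_1<n_2<\cdots$, write
\[ P((1/n_i)_{i=1}^\infty):=\Big\{\sum_{i\in T}\frac1{n_i}\,:\,T\subset\mathbb N\text{ finite}\Big\}. \]
We say that the sequence \emph{fills} an interval if this set contains all of its rational points; intervals are always assumed to have positive length. A number is \emph{represented infinitely often} if it arises from infinitely many finite sets $T$. The sequence is \emph{$\lambda$-lacunary} if $n_{i+1}\ge\lambda n_i$ for all $i$.

Bleicher and Erd\H{o}s \cite[Conjecture 4]{BE76} conjectured that a $\lambda$-lacunary sequence with $\lambda>1$ never fills an interval; see also \cite[p.~58]{EG80} and \cite[Problem \#355]{EP}. This was disproved by van Doorn and Kova\v{c} \cite[Theorem 1]{vDK}. For each $\lambda\in(1,2)$ they found a $\lambda$-lacunary sequence with $n_{i+1}/n_i\to2$ that represents every rational number in $(0,2]$ infinitely often. In the same theorem they showed that a $2$-lacunary sequence fills no interval. We know of no later improvement of this result.

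Thus the critical ratio is $2$, and one would like to know how closely a sequence that fills an interval can follow exact doubling.

\begin{definition}
The \emph{defects} of a finite or infinite sequence $(n_i)$ are the integers $\delta_i:=2n_i-n_{i+1}$.
\end{definition}

In these terms, the theorem of van Doorn and Kova\v{c} says that $\delta_i=o(n_i)$ is possible, while $\delta_i\le0$ is not. Our main result is that the defects can be bounded.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following statements hold.
\begin{enumerate}[(a)]
\item\label{ita} There is a strictly increasing sequence of positive integers that satisfies
\begin{equation}\label{eq:defect}
2n_i-C\le n_{i+1}\le 2n_i
\end{equation}
for all $i\in\mathbb N$ and represents every rational number in $(0,2]$ infinitely often.
\item\label{itb} Every finite list of positive integers $n_1<\cdots<n_k$ with non-negative defects extends to a strictly increasing sequence that satisfies \eqref{eq:defect} for all $i\ge k$ and represents every rational number in $(0,\sum_{i=1}^\infty1/n_i)$ infinitely often.
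\item\label{itc} Given $\lambda\in(1,2)$ and $\varepsilon>0$, the sequence in \ref{ita} can be chosen to be $\lambda$-lacunary and to satisfy
\[ \alpha2^i\le n_i\le\alpha2^i+C\quad\text{for all }i\in\mathbb N, \]
with some $\alpha>1/2-\varepsilon$.
\end{enumerate}
\end{theorem}

By the result on $2$-lacunary sequences, \eqref{eq:defect} is best possible apart from the value of $C$. The number $1/2$ in \ref{itc} is optimal as well, since every sequence filling $[0,2]$ has $\liminf_i n_i/2^i\le1/2$; see Lemma \ref{lm:growth}. The proof, given in Section \ref{sec:main}, is effective and allows $C=10^{1200}$. We have not been able to determine the least admissible constant. In particular, we do not know whether $C=1$ is possible.

Part \ref{itc} raises the question of which geometric progressions with ratio $2$ have a bounded perturbation that fills an interval.

\begin{definition}
Let $\mathcal A$ be the set of all $\alpha>0$ for which some strictly increasing sequence of positive integers with $\sup_i|n_i-\alpha2^i|<\infty$ fills an interval.
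\end{definition}

Category and measure give opposite answers, as we show in Section \ref{sec:alpha}.

\begin{theorem}\label{thm:alpha}
The set $\mathcal A$ is comeager in $(0,\infty)$ and has Lebesgue measure zero.
\end{theorem}

Let us compare our approach with earlier work. The sufficient condition in \cite[Section 3]{vDK} requires infinitely many terms of the sequence to be multiples of all their predecessors. Lemma \ref{lm:nodiv} shows that this cannot happen for the sequences in Theorem \ref{thm:main}. We therefore treat one rational number at a time, and represent it in three stages. First we make the remainder very close to the reciprocal of the last term constructed. Next we prescribe many of its $2$-adic digits while hardly changing its real value. This is the main new step, and it uses rational points on a conic. Finally, the prescribed digits allow us to leave a long run of terms unused, during which bounded defects suffice to reach a multiple of the remaining denominator.

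The first stage is related to a result of Kova\v{c} and Tao \cite{KT}, who showed that the \emph{infinite} series $\sum_i1/(2^i+b_i)$ is rational for a suitable bounded sequence of positive integers $b_i$. It uses a relaxed greedy choice of denominators, of the kind studied by Chu \cite{Chu}. The last stage is a variant of the binary remainder method of Stewart \cite{Ste} and Eppstein \cite{Epp}. That method uses two geometric progressions with ratio $2$. Our $2$-adic condition is what lets one of them end before the other begins.

\section{Some necessary conditions}\label{sec:nec}

Throughout this section, $(n_i)_{i=1}^\infty$ is a strictly increasing sequence of positive integers. We start with two counting arguments.

\begin{lemma}\label{lm:growth}
If $(n_i)$ fills an interval of length $\ell$, then $\liminf_i n_i/2^i\le1/\ell$.
\end{lemma}

\begin{proof}
Suppose that $\beta>0$ and $n_i\ge\beta2^i$ for all $i>k$. Then $P((1/n_i)_{i=1}^\infty)$ is covered by $2^k$ closed intervals of length $2^{-k}/\beta$, and so is its closure. Hence $\ell\le1/\beta$.
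\end{proof}

\begin{lemma}\label{lm:count}
Suppose that, for all sufficiently large $K$, every sum $\sum_{i\in T}1/n_i$ with $\max T=K$ has reduced denominator at least $2^{2K/3}$. Then $(n_i)$ fills no interval.
\end{lemma}

\begin{proof}
For large $Q$, a sum with reduced denominator at most $Q$ has $\max T\le\frac32\log_2Q$, so there are at most $Q^{3/2}$ such sums. A fixed interval contains $\gg Q^2/\log Q$ reduced fractions whose denominator is a prime in $(Q/2,Q]$.
\end{proof}

Now suppose that \eqref{eq:defect} holds for all $i$, with any constant $C$. Then the intervals
\begin{equation}\label{eq:nested}
I_i:=\Big[\frac{n_i-C}{2^i},\frac{n_i}{2^i}\Big]
\end{equation}
are nested. Their common point $\alpha$ satisfies $\alpha2^i\le n_i\le\alpha2^i+C$, and it is positive because eventually $n_i>C$.

\begin{lemma}\label{lm:nodiv}
If $(n_i)$ has bounded non-negative defects and fills an interval, then only finitely many of its terms are divisible by all preceding terms.
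\end{lemma}

\begin{proof}
Infinitely many defects are positive, since otherwise only finitely many primes would divide terms of the sequence. Suppose that $m$ is large and that $n_m$ is divisible by all preceding terms. Let $i<m$ be maximal with $\delta_i>0$. Then $n_i$ divides $n_m=2^{m-i-1}(2n_i-\delta_i)$, so the odd part of $n_i$ divides $\delta_i$ and is bounded. As $\alpha\le n_i/2^i\le n_1/2$, this leaves finitely many possible values of $n_i/2^i$. Distinct indices with positive defects give distinct values of $n_i/2^i$. There are therefore finitely many possibilities for $i$, and hence for $m$.
\end{proof}

\begin{remark}
Unbounded defects cause no such difficulty. The list
\[ n,\ 2n,\ \ldots,\ 2^{a-1}n,\ (2^a-1)n,\ 2(2^a-1)n,\ \ldots,\ 2^{a-1}(2^a-1)n \]
ends in a common multiple of its entries, and its only non-zero defect is $n$, however large $a$ is. Using such blocks in the construction of \cite{vDK}, one can keep the defects below any given positive function that tends to infinity. So bounded defects are exactly where that method stops.
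\end{remark}

\section{A sufficient condition for representability}\label{sec:suff}

From now on $C:=10^{1200}$. We write $v$ for the $2$-adic valuation on $\mathbb Q$. For rational $x$ and $y$, the congruence $x\equiv y\pmod{2^k}$ means that $v(x-y)\ge k$. A number is \emph{dyadic} if it lies in $\mathbb Z[1/2]$. For any $k\ge0$, every rational $x$ is congruent modulo $2^k$ to a dyadic number, and to an integer if $v(x)\ge0$.

\begin{definition}
A \emph{chain} from $m_0$ to $m_t$ is a list of integers $m_0,m_1,\ldots,m_t$ with $m_0>C$ and with all defects in $[0,C]$. For real numbers $r$ and $r'$ we write
\[ (n,r)\rightsquigarrow(m,r') \]
if there are a chain $n=m_0,\ldots,m_t=m$ and a set $T\subseteq\{1,\ldots,t\}$ such that $r-r'=\sum_{i\in T}1/m_i$.
\end{definition}

Chains are strictly increasing, and concatenating them shows that $\rightsquigarrow$ is transitive. One should think of $n$ as the last term constructed so far and of $r$ as the amount still to be represented.

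\begin{lemma}\label{lm:jump}
Let $n>C$, $j\ge1$ and $m$ be integers with $n-C/2\le2^{-j}m\le n$. Then there is a chain from $n$ to $m$ with exactly $j$ steps. In particular, $(n,r)\rightsquigarrow(m,r-1/m)$ for every $r$.
\end{lemma}

\begin{proof}
Since $0\le2^jn-m\le2^{j-1}C$, we can write $2^jn-m=\sum_{i=1}^j\delta_i2^{j-i}$ with integers $0\le\delta_1\le C$ and $\delta_2,\ldots,\delta_j\in\{0,1\}$. Use these numbers as the successive defects.
\end{proof}

The following criterion will end each of our representations.

\begin{proposition}\label{prop:finish}
Let $N>C$ and $V\ge1$ be integers with $N/2^V\le C/2$, and let $\theta\in(0,1)$ be rational. Suppose that some dyadic number $\Delta$ satisfies
\[ 0<\theta-\Delta<1\quad\text{and}\quad v(\theta-\Delta)\ge V. \]
Then $(N,\theta/N)\rightsquigarrow(m,0)$ for some $m$.
\end{proposition}

\begin{proof}
The number $\theta^*:=\theta-\Delta$ has an odd denominator. Choose $X=2^a$ congruent to $1$ modulo this denominator, and so large that $a>V$, $X\theta>1$ and $X\Delta\in2^V\mathbb Z$. Put
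\[ N':=(X-1)N,\qquad A':=(X-1)\theta^*,\qquad A:=A'+X\Delta=X\theta-\theta^*. \]
Both $A$ and $A'$ are integers in $(0,X)$, both are divisible by $2^V$, and
\[ \frac\theta N=\frac{A}{XN}+\frac{A'}{XN'}. \]
Expanding $A$ and $A'$ in binary, we write $\theta/N$ as a sum of reciprocals of distinct entries, other than the first, of the list
\[ N,\ 2N,\ \ldots,\ 2^{a-V}N,\qquad 2N',\ 4N',\ \ldots,\ 2^aN'. \]
Moreover, $2^{-(V+1)}\cdot2N'=2^{a-V}N-N/2^V$. By Lemma \ref{lm:jump}, we can insert terms between $2^{a-V}N$ and $2N'$ to turn the list into a chain.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Two lemmas will bring an arbitrary remainder within reach of Proposition \ref{prop:finish}. The first concerns only real sizes. The obstacle in its proof is that the binary expansion of $nr$ may contain long runs of zeros, while the bound on the defects must not depend on $r$.

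\begin{lemma}\label{lm:real}
Let $n>C$ be an integer and $0<r\le1/n$. There are arbitrarily large $m$ for which $(n,r)\rightsquigarrow(m,r')$ holds with $r'>0$ and $m-2\le1/r'\le m$.
\end{lemma}

\begin{proof}
We first record the effect of rounding up. Let $r,t>0$, $m=\lceil(1+t)/r\rceil$ and $r'=r-1/m$. Then $mr'=t+\epsilon r$ for some $\epsilon\in[0,1)$. Hence $r'>0$ and $r/r'=1+1/(mr')\le1+1/t$, so
\begin{equation}\label{eq:up}
m-1-\frac1t\le\frac{t}{r'}\le m.
\end{equation}

Call a triple $(n,r,\tau)$ \emph{admissible} if $n>C$ is an integer, $r>0$, the number $\tau\in(0,1]$ is dyadic, and
\[ n-32\le\tau/r\le n. \]
By the density of the dyadic numbers, the given pair $(n,r)$ belongs to an admissible triple.

For dyadic $x\ge0$, let $s(x)$ be the number of ones in its finite binary expansion; thus $s(x+y)\le s(x)+s(y)$. For dyadic $\tau\in(0,1]$, let $j=j(\tau)\ge1$ be the integer with $1<2^j\tau\le2$, and put $t=t(\tau):=2^j\tau-1\in(0,1]$. The identity $1-\tau=(1-2^{1-j})+2^{-j}(1-t)$ shows that
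\begin{equation}\label{eq:weight}
\Phi(\tau):=s(1-t)=s(1-\tau)-(j-1).
\end{equation}

From an admissible triple $(n,r,\tau)$ we now construct another one, $(m,r',\tau')$, where $r'=r-1/m$. Write $\mu:=(1+t)/r=2^j\tau/r$ and $j':=j(\tau')$. In each case below we will have $n-33\le2^{-k}m\le n$ with $k=j$ or $k=j+1$. Lemma \ref{lm:jump} then gives $(n,r)\rightsquigarrow(m,r')$.

\emph{Case 1: $t\ge1/16$.} Take $m:=\lceil\mu\rceil$ and $\tau':=t$. The new triple is admissible by \eqref{eq:up}, and \eqref{eq:weight} gives
\[ \Phi(\tau')=\Phi(\tau)-(j'-1). \]

\emph{Case 2: $t<1/16$ and $t\le r$.} Here $\mu-1\le1/r\le\mu$. Take $m:=\lceil2/r\rceil$ and $\tau':=1$. Admissibility follows from \eqref{eq:up} with $1$ in place of $t$.

\emph{Case 3: $r<t<1/16$.} Take $m:=\lfloor\mu\rfloor$. Then $mr'=t-(\mu-m)r>0$. Let $g$ be the integral power of $2$ with $16r'<g\le32r'$, and put
\[ w:=\Big\lceil\frac{(\mu-m)r}{g}\Big\rceil\ge0,\qquad\tau':=t-wg. \]
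We have $mr'-g<\tau'\le mr'$. It follows that $0<\tau'\le t<1/16$, that the new triple is admissible, and that $j'\ge5$. Furthermore,
\[ \frac r{r'}=1+\frac1{mr'}\le1+\frac1{\tau'}<2^{j'+1}. \]
Thus $r/g<2^{j'-3}$, so $w\le2^{j'-3}$ and $s(w)\le j'-3$. Since $1-\tau'=(1-t)+wg$, we obtain
\[ \Phi(\tau')\le s(1-t)+s(w)-(j'-1)\le\Phi(\tau)-2. \]

Iterate this construction, and suppose that the value $\tau=1$ never occurs. Then Case 2 never occurs, so the non-negative integer $\Phi(\tau)$ does not increase and is eventually constant. From some point on we are therefore always in Case 1 with $j=1$, where $1-\tau'=2(1-\tau)$. This cannot go on forever with $0<\tau<1$.

So we reach a triple with $\tau=1$. Every later step falls under Case 1 with $t=1$. For each of these steps \eqref{eq:up} gives $m-2\le1/r'\le m$, and $m$ tends to infinity.
\end{proof}

The second lemma supplies $64$ interchangeable blocks of three terms. The factor $2$ in front of $v(z)$ in \eqref{eq:blocks} is essential. It lets three terms control six $2$-adic digits, so that the precision grows faster than the terms themselves.

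\begin{lemma}\label{lm:blocks}
There are an odd integer $D$ with $10^5<D<C/100$ and integers
\[ c_i(u)\in\Big[\frac{7D}{10},\frac{7D}5\Big],\qquad i\in\{0,1,2\},\quad u\in\{0,1,\ldots,63\}, \]
such that the sums
\[ F(z,u):=\frac1{z+c_0(u)}+\frac1{2z+c_1(u)}+\frac1{4z+c_2(u)} \]
satisfy
\begin{equation}\label{eq:blocks}
v\big(F(z,u)-F(z,u')\big)=2v(z)+3+v(u-u')
\end{equation}
for every even positive integer $z$ and all $u\ne u'$.
\end{lemma}

\begin{proof}
Put $\sigma:=2u/127\in[0,1]$, $p:=6\sigma^2+16\sigma+13$, $t:=2\sigma/p$, and
\[ (x_0,x_1,x_2):=(1,1,1)+t\,(2+2\sigma,\,-3-2\sigma,\,1). \]
These points lie on a conic:
\begin{equation}\label{eq:conic}
x_0+x_1+x_2=3,\qquad x_0^2+2x_1^2+4x_2^2=7-4\sigma t+2pt^2=7.
\end{equation}
Since $p-35\sigma=(1-\sigma)(13-6\sigma)\ge0$, we have $0\le t\le2/35$, and hence $5/7\le x_i\le10/7$. Explicitly,
\[ px_0=10\sigma^2+20\sigma+13,\quad px_1=2\sigma^2+10\sigma+13,\quad px_2=6\sigma^2+18\sigma+13. \]
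Thus $127^2p$ and $127^2px_i$ are odd integers between $10^5$ and $10^6$; in particular, $v(p)=v(x_i)=0$. Let $D$ be the product of the $192$ numbers $127^2px_i$, taken over all $i$ and $u$. Then $D$ is odd, $10^5<D<10^{1152}$, and $c_i(u):=D/x_i$ is an integer in the required range.

Now take $u\ne u'$, mark the quantities belonging to $u'$ with primes, and put $h:=v(\sigma-\sigma')=1+v(u-u')$. Each $(x_i-1)/2$ is the quotient by $p$ of a polynomial in $\sigma$ with integer coefficients. Therefore $v(x_i-x_i')\ge h+1$. For $i=0$ we have more precisely
\[ x_0-x_0'=\frac{4(\sigma-\sigma')\big(13+13(\sigma+\sigma')+10\sigma\sigma'\big)}{pp'}, \]
so $v(x_0-x_0')=h+2$.

Let $y:=z/D$, so that $v(y)=v(z)\ge1$. Using $1/(1+\xi)=1-\xi+\xi^2/(1+\xi)$ and \eqref{eq:conic}, we get
\[ DF(z,u)=\sum_{i=0}^2\frac{x_i}{1+2^iyx_i}=3-7y+y^2\sum_{i=0}^24^ig_i(x_i), \]
where $g_i(x):=x^3/(1+2^iyx)$. If $v(x)=v(x')=0$, then the fraction in
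\[ g_i(x)-g_i(x')=(x-x')\,\frac{x^2+xx'+x'^2+2^iyxx'(x+x')}{(1+2^iyx)(1+2^iyx')} \]
has valuation $0$. Consequently $4^i(g_i(x_i)-g_i(x_i'))$ has valuation exactly $h+2$ for $i=0$, and at least $h+3$ for $i=1,2$. The left side of \eqref{eq:blocks} is therefore $2v(z)+h+2$, as claimed.
\end{proof}

We can now represent any single remainder.

\begin{proposition}\label{prop:key}
If $n>C$ is an integer and $r\in(0,1/n]$ is rational, then $(n,r)\rightsquigarrow(n',0)$ for some $n'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:real} we may assume that $n$ exceeds any given absolute constant and that
\[ r=\frac1n+\frac\rho{n^2},\qquad0\le\rho\le3. \]
All implied constants in this proof are absolute; recall that $D$ is an absolute constant. Choose $B\in\mathbb N$ so that
\[ \kappa:=\frac{n}{4\cdot8^B}\in[D,8D). \]
Let $b\in[12\kappa,12\kappa+4)$ be the integer with $b\equiv2\pmod4$, and put
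\[ z:=4n-b,\qquad N:=8^Bz+D,\qquad V:=6B+5. \]
Then $v(z)=1$, the integer $N$ is odd, and both $8^Bz$ and $N$ equal $(1+O(1/n))\,n^2/\kappa$. Since $2^V=2n^2/\kappa^2$, we have
\begin{equation}\label{eq:NV}
N/2^V\le5D\le C/2.
\end{equation}

\emph{Step 1: a family of chains.} Take an integer $a\in[0,512)$ and a tuple $\mathbf u=(u_0,\ldots,u_{B-1})\in\{0,\ldots,63\}^B$. Define
\[ m:=2n-a,\qquad y_{3\ell+i}:=2^{3\ell+i}z+c_i(u_\ell)\quad(0\le\ell<B,\ 0\le i\le2). \]
We claim that $n,m,y_0,\ldots,y_{3B-1},N$ is a chain. Its first defect is $a$. The second is $b-2a-c_0(u_0)$, which lies between $10D$ and $97D$. All the others have the form $2c-c'$ with $c,c'\in[7D/10,7D/5]$, and so lie in $[0,3D]$. This proves the claim, and hence
\[ (n,r)\rightsquigarrow(N,r'),\qquad r':=r-\frac1m-S(\mathbf u), \]
where
\[ S(\mathbf u):=\sum_{k=0}^{3B-1}\frac1{y_k}=\sum_{\ell=0}^{B-1}F(8^\ell z,u_\ell). \]

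\emph{Step 2: the real size of the remainder.} We have $0\le1/(2^kz)-1/y_k\le7D/(5\cdot4^kz^2)$. Summing over $k$ gives, for large $n$,
\[ S(\mathbf u)=\frac2z-\frac2{8^Bz}-\frac\eta{n^2},\qquad0\le\eta\le\frac D8. \]
Up to errors $O(n^{-3})$, the numbers $1/m$, $2/z$ and $2/(8^Bz)$ are equal to
\[ \frac1{2n}+\frac a{4n^2},\qquad\frac1{2n}+\frac b{8n^2}\qquad\text{and}\qquad\frac{2\kappa}{n^2}, \]
respectively. It follows that
\[ n^2r'=\frac\kappa2+\Big(\rho-\frac a4-\frac{b-12\kappa}8+\eta\Big)+O\Big(\frac1n\Big). \]
The expression in parentheses has absolute value at most $132+D/8<\kappa/5$. Hence, for large $n$ and for every choice of $a$ and $\mathbf u$,
\begin{equation}\label{eq:theta}
\theta:=Nr'\in\Big(\frac14,\frac34\Big).
\end{equation}

\emph{Step 3: the $2$-adic digits of the remainder.} By \eqref{eq:blocks}, changing $u_\ell$ changes $F(8^\ell z,u_\ell)$ by a number whose valuation lies in $[6\ell+5,6\ell+10]$. These ranges are disjoint for distinct $\ell$, so
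\[ 5\le v\big(S(\mathbf u)-S(\mathbf u')\big)<V\quad\text{whenever }\mathbf u\ne\mathbf u'. \]
There are $64^B=2^{V-5}$ tuples $\mathbf u$. Therefore, with $S_0:=S(0,\ldots,0)$, every rational number congruent to $S_0$ modulo $2^5$ is congruent to some $S(\mathbf u)$ modulo $2^V$.

Take a dyadic $\Delta_0$ with $v(N(r-S_0)-\Delta_0)\ge0$, and choose $\Delta\in\Delta_0+\frac14+\frac12\mathbb Z$ with $|\Delta|\le1/4$. As $N$ is odd, the number
\[ \xi:=r-S_0-\frac\Delta N \]
has valuation $-2$. Choose $a$ so that $m\equiv1/\xi\pmod{2^9}$. Then $v(m)=2$, and
\[ v\Big(\xi-\frac1m\Big)=v\Big(m-\frac1\xi\Big)+v(\xi)-v(m)\ge5. \]
In other words, $r-1/m-\Delta/N\equiv S_0\pmod{2^5}$. We can thus choose $\mathbf u$ with
\[ r-\frac1m-\frac\Delta N\equiv S(\mathbf u)\pmod{2^V}, \]
which says that $v(\theta-\Delta)\ge V$. By \eqref{eq:theta} we also have $0<\theta-\Delta<1$. In view of \eqref{eq:NV}, Proposition \ref{prop:finish} applies to $(N,r')=(N,\theta/N)$ and completes the proof.
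\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with \ref{itb}. Extend the given list by doubling until its last term exceeds $C$. Let $q_1,q_2,\ldots$ be a sequence of positive rational numbers in which each positive rational occurs infinitely often.

The $\ell$th round of the construction starts from a list $n_1,\ldots,n_K$ with non-negative defects and $n_K>C$. If $q_\ell>\sum_{i=1}^K1/n_i$, we just append $2n_K$. Otherwise, put $r_0:=q_\ell$. For $i=1,\ldots,K$, let $r_i:=r_{i-1}-1/n_i$ if this number is positive, and $r_i:=r_{i-1}$ if it is not. Then
\[ 0<r_i\le\sum_{j=i+1}^K\frac1{n_j}+\frac1{n_K}\quad\text{for }0\le i\le K. \]
Indeed, a subtraction preserves this bound. If there is no subtraction, then $r_i\le1/n_i$, and the bound follows from $n_j\le2^{j-i}n_i$. In particular, $0<r_K\le1/n_K$. We append the chain that Proposition \ref{prop:key} provides for $(n_K,r_K)$. This yields a representation $q_\ell=\sum_{i\in T}1/n_i$ with $\max T>K$.

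The resulting infinite sequence is strictly increasing and satisfies \eqref{eq:defect} for $i\ge k$. A rational $q\in(0,\sum_{i=1}^\infty1/n_i)$ is smaller than all sufficiently long partial sums. It is therefore represented in infinitely many rounds, by sets $T$ with unbounded maxima. This proves \ref{itb}.

For \ref{ita} and \ref{itc}, apply \ref{itb} to the list $1,2,\ldots,2^{k-1}$. We have $n_i\le2^{i-1}$ for all $i$, and the inequality is strict for some $i$ because $1/3$ is represented. Hence $\sum_i1/n_i>2$, which gives \ref{ita}. Moreover, $n_{i+1}/n_i\ge2-C/2^{k-1}$ for all $i$, and the common point $\alpha$ of the intervals \eqref{eq:nested} satisfies $\alpha\ge(n_k-C)/2^k=1/2-C/2^k$. Taking $k$ large gives \ref{itc}.
\end{proof}

\section{Proof of Theorem \ref{thm:alpha}}\label{sec:alpha}

The statement about measure rests on the following lemma. It says that, for typical $\alpha$, terms that are far apart have few common factors.

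\begin{lemma}\label{lm:gcd}
Fix $M\in\mathbb N$. For almost every $\alpha\in[1/M,M]$, the following statements hold for all sufficiently large $K$ and every integer $N$ with $|N-\lfloor\alpha2^K\rfloor|\le M$. Here $w:=\lceil3\log_2K\rceil$.
\begin{enumerate}[(1)]
\item\label{g1} If $1\le i\le K-w$ and $n$ is a positive integer with $|n-\lfloor\alpha2^i\rfloor|\le M$, then $\gcd(n,N)\le K^3$.
\item\label{g2} The number $N$ has at most $K^{2/3}$ positive divisors not exceeding $K^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants may depend on $M$. It suffices to treat $N=\lfloor\alpha2^K\rfloor+c$ and $n=\lfloor\alpha2^i\rfloor+c'$ for fixed integers $c$ and $c'$. We take $K$ so large that $N>0$ throughout $[1/M,M]$.

Given $i$ and $d$, there are $O(2^i/d)$ positive multiples of $d$ that $n$ can equal, and there are none unless $d\ll2^i$. Each of them confines $\alpha$ to an interval on which $N$ takes at most $2^{K-i}$ consecutive values, each on a set of measure at most $2^{-K}$. So the set of $\alpha$ for which $n>0$ and $d$ divides both $n$ and $N$ has measure
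\[ \ll\frac{2^i}d\Big(\frac{2^{K-i}}d+1\Big)2^{-K}=\frac1{d^2}+\frac{2^{i-K}}d. \]
Summing over $K^3<d\ll2^i$ and $i\le K-w$, we see that \ref{g1} fails on a set of measure $O(K^{-2}+K2^{-w})=O(K^{-2})$.

Next, any given positive integer $e$ divides $N$ on a set of measure $O(1/e)$. If $f(\alpha)$ is the number of divisors counted in \ref{g2}, then
\[ \int_{1/M}^Mf(\alpha)^2\,d\alpha\ll\sum_{d,d'\le K^3}\frac1{\operatorname{lcm}(d,d')}\le\Big(\sum_{e\le K^3}\frac1e\Big)^3\ll(\log K)^3. \]
Hence \ref{g2} fails on a set of measure $O(K^{-4/3}(\log K)^3)$. Both bounds are summable over $K$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
We first show that $\mathcal A$ has measure zero. Fix $M\in\mathbb N$ and let $\alpha\in[1/M,M]$ satisfy the conclusion of Lemma \ref{lm:gcd}. As $M$ is arbitrary, it is enough to prove that a strictly increasing sequence of positive integers with $|n_i-\lfloor\alpha2^i\rfloor|\le M$ for all $i$ fills no interval.

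Consider a sum $\sum_{i\in T}1/n_i$ with reduced denominator $b$, where $K=\max T$ is large, and put $N:=n_K$. Let $T_0$ be the set of $i\in T$ with $i>K-w$ and $2^{K-i}n_i=N$. Since $K\in T_0$, we have
\[ \sum_{i\in T_0}\frac1{n_i}=\frac AN\quad\text{for some integer }1\le A<2^w. \]
Let $L$ be the least common multiple of the $n_i$ with $i\in T\setminus T_0$. Then $N$ divides $AbL$, so $N\le Ab\gcd(N,L)$.

The number $\gcd(N,L)$ is the least common multiple of the numbers $\gcd(N,n_i)$ with $i\in T\setminus T_0$. By Lemma \ref{lm:gcd}, those with $i\le K-w$ take at most $K^{2/3}$ distinct values, each at most $K^3$. There are fewer than $w$ other indices in $T\setminus T_0$, and for each of them
\[ \gcd(N,n_i)\le|2^{K-i}n_i-N|\le(M+1)2^w. \]
Altogether,
\[ b\ge\frac{N}{2^w\,K^{3K^{2/3}}\big((M+1)2^w\big)^w}=2^{(1-o(1))K}, \]
uniformly in $T$. By Lemma \ref{lm:count}, the sequence fills no interval.

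To show that $\mathcal A$ is comeager we use the Banach--Mazur game. Two players alternately choose nested closed subintervals of a closed interval $J_0\subset(0,\infty)$. If the second player can always force their intersection to be contained in $\mathcal A$, then $J_0\setminus\mathcal A$ is meager \cite[Theorem 6.1]{Oxt}.

The second player builds a sequence $n_k,n_{k+1},\ldots$ as the game goes on. Suppose that the first player has chosen the interval $J$ as the $\ell$th move. The second player picks an index $K'$, larger than all indices used so far, and an integer $m>\max\{C,K'\}$ such that
\[ \Big[\frac{m-C}{2^{K'}},\frac m{2^{K'}}\Big]\subseteq J. \]
If $\ell=1$, the list is started with $k:=K'$ and $n_k:=m$. If $\ell>1$, the existing list is extended by a chain ending in $n_{K'}=m$. The second player then applies to this list the $\ell$th round from the proof of Theorem \ref{thm:main}. If the list now ends in $n_K$, the reply is
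\[ \Big[\frac{n_K-C/2}{2^K},\frac{n_K}{2^K}\Big]. \]
This interval lies in $J$ because the intervals \eqref{eq:nested} are nested. By Lemma \ref{lm:jump}, it also guarantees that the chain needed at the next move exists.

The chains inserted between the rounds do not affect the argument for Theorem \ref{thm:main}\ref{itb}. Hence $(n_i)_{i=k}^\infty$ fills an interval, and it still does so after we prepend $n_i:=i$ for $i<k$. The intervals of the game shrink to a single point $\alpha$, which satisfies $0\le n_i-\alpha2^i\le C$ for all $i\ge k$. Thus $\alpha\in\mathcal A$. Since $J_0$ was arbitrary, $\mathcal A$ is comeager in $(0,\infty)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BE76}
M. N. Bleicher and P. Erd\H{o}s, \emph{Denominators of Egyptian fractions}, J. Number Theory \textbf{8} (1976), 157--168.

\bibitem{EP}
T. F. Bloom, \emph{Erd\H{o}s problems}, \url{https://www.erdosproblems.com}.

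\bibitem{Chu}
H. V. Chu, \emph{Approximation by Egyptian fractions and the weak greedy algorithm}, arXiv:2302.01747 (2023).

\bibitem{vDK}
W. van Doorn and V. Kova\v{c}, \emph{Lacunary sequences whose reciprocal sums represent all rational numbers in an interval}, Acta Arith. \textbf{223} (2026), 275--295; arXiv:2509.24971.

\bibitem{Epp}
D. Eppstein, \emph{Egyptian fractions with denominators from sequences closed under doubling}, J. Integer Seq. \textbf{24} (2021); arXiv:2109.12217.

\bibitem{EG80}
P. Erd\H{o}s and R. L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{KT}
V. Kova\v{c} and T. Tao, \emph{On several irrationality problems for Ahmes series}, Acta Math. Hungar. \textbf{175} (2025), 572--608; arXiv:2406.17593.

\bibitem{Oxt}
J. C. Oxtoby, \emph{Measure and category}, 2nd ed., Graduate Texts in Mathematics 2, Springer, New York, 1980.

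\bibitem{Ste}
B. M. Stewart, \emph{Sums of distinct divisors}, Amer. J. Math. \textbf{76} (1954), 779--785.

\end{thebibliography}

\end{document}
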